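\documentclass[11pt,a4paper,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\vs}{\langle v_*\rangle}
\newcommand{\vb}{\langle\bar v\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
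\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}
\title{Analytic and optimal Gevrey smoothing effect of the spatially
inhomogeneous Landau equations without smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of the spatially inhomogeneous Landau equations with hard potentials are real analytic in time, space and velocity as long as their mass, energy and entropy densities are controlled. No closeness to equilibrium is required. More generally, for every $\gamma\in[-3,1]$, a smooth solution with Gaussian decay and mass density bounded below has Gevrey index $\max\{1,(2-\gamma)/4\}$ in space and velocity and $\max\{1,(4-\gamma)/4\}$ in time, with the short-time rates of the Kolmogorov operator. For $\gamma\neq0$ we show that the index in space and velocity is optimal for the nonlinear equation, and for $\gamma<0$ so is the index in time. The regularity proof expands the solution along a family of accelerated frames and estimates the Taylor coefficients in windows moving with the free flow.
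\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction and main results}

Hypoellipticity alone says little about analyticity. By the example of Baouendi--Goulaouic \cite{BG}, an operator of H\"ormander type with analytic coefficients may have non-analytic solutions. The Cauchy problem for the Kolmogorov operator $\partial_t+v\cdot\partial_x-\Delta_v$ behaves much better: its solutions are ultra-analytic in $(x,v)$, of Gevrey index $1/2$, at every positive time. One would like to know how much of this survives for the Landau equation, which is a quasilinear and nonlocal counterpart of that operator. Cao--Li--Xu \cite{CLX} proved analyticity in $(x,v)$ for hard potentials and small perturbations of a Maxwellian. In this paper we treat solutions of arbitrary size and all potentials, include the time variable, and determine the optimal Gevrey indices.

For a density $F=F(t,x,v)\geq0$, with $x,v\in\R^3$, the Landau equation is
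\begin{equation}\label{Landau}
\partial_tF+v\cdot\partial_xF=Q(F,F),\qquad F|_{t=0}=F_{\rm in}.
\end{equation}
Periodicity in $x$ is allowed but not assumed. The collision operator is
\begin{equation}\label{colli}
Q(G,H)=\partial_v\cdot J(G,H)=\bar a[G]:\partial_v^2H+\bar c[G]H,\qquad J(G,H)=\bar a[G]\partial_vH-\bar b[G]H,
\end{equation}
where $\bar a[G]=a*G$ and $\bar b[G]=b*G$ are convolutions in $v$ with
\[
a(v)=|v|^\gamma\big(|v|^2\mathrm{Id}-v\otimes v\big),\qquad b(v)=-2|v|^\gamma v,\qquad \gamma\in[-3,1].
\]
Here $\bar c[G]=-\partial_v\cdot\bar b[G]$ equals $2(\gamma+3)|\cdot|^\gamma*G$ if $\gamma>-3$, and $8\pi G$ in the Coulomb case $\gamma=-3$. One speaks of hard potentials, Maxwellian molecules and soft potentials when $\gamma>0$, $\gamma=0$ and $\gamma<0$ respectively.

The spatially homogeneous equation is parabolic. For hard potentials its solutions are smooth by Desvillettes--Villani \cite{DV} and analytic in $v$ by Chen--Li--Xu \cite{ChLX}; see also \cite{FH}. Analyticity in time near equilibrium was obtained by Xu--Xu \cite{XX1}. For Maxwellian molecules, homogeneous solutions are even ultra-analytic \cite{MX1}.

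For the inhomogeneous equation with general data, the available theory stops at $C^\infty$. Under bounds on the mass, energy and entropy densities, H\"older continuity is due to Golse--Imbert--Mouhot--Vasseur \cite{GIMV} and global upper bounds to Cameron--Silvestre--Snelson \cite{CSS}. Smoothness was then proved by Henderson--Snelson \cite{HS} for soft potentials and by Snelson \cite{Sn} for hard ones. Local smooth solutions with large data were constructed by Henderson--Snelson--Tarfulea \cite{HST}. The corresponding program for the Boltzmann equation was carried out by Imbert--Silvestre \cite{IS}.

To our knowledge, all results on analytic smoothing for \eqref{Landau} concern the perturbation setting
\[
F=\mu+\sqrt\mu f,\qquad \mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2},
\]
in which global solutions were constructed by Guo \cite{Guo} and, at low regularity, by Duan--Liu--Sakamoto--Strain \cite{DLSS}. Analyticity in $(x,v)$ was proved by Morimoto--Xu \cite{MX2} for $\gamma=0$ and in \cite{CLX} for $\gamma\geq0$. Gelfand--Shilov smoothing was added by Xu--Xu \cite{XX2}, and soft potentials were studied by Cao--Xu--Xu \cite{CXX}. For the non-cutoff Boltzmann equation we mention Chen--Li--Xu \cite{JLX} on hard potentials, where sharpness is examined on toy models, and Li--Liu--Wang \cite{LLW} on the radius of analyticity. For soft potentials He--Ji--Li \cite{HJL} found the Gevrey index $\max\{1,(2-\gamma)/(4s)\}$, with $s\in\,]0,1[$ the angular singularity. Our index $s_x$ below is its value at $s=1$.

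Our method rests on the invariance of $Q$ under translations and dilations of $v$. A time-dependent change of frame leaves \eqref{Landau} unchanged up to a force and a friction term. The Taylor coefficients of $F$ with respect to the amplitude of this change then solve a triangular system governed by one linear operator. This is a kinetic form of the parameter trick of Masuda \cite{Ma} and Angenent \cite{An}. It is related to the time-average operator of \cite{CLX} and to the time-dependent vector fields of \cite{JLX}. The idea of paying for derivatives with Gaussian decay when $\gamma<0$ is present in \cite{HJL,CXX}.

Let $0<T\leq+\infty$. We say that a solution $F\geq0$ satisfies {\bf (H)} on $]0,T[$ if it is $C^\infty$ on $]0,T[\times\R^6$, is bounded when $t$ ranges over any compact subset of $]0,T[$, and
\begin{equation}\label{H}
\forall\ t\in\,]0,T[,\qquad \inf_x\int_{\R^3}F(t,x,v)\,dv\geq m_0,\qquad \big\Vert e^{\kappa_0|v|^2}\sup_xF(t,x,v)\big\Vert_{L^2_v}\leq K
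\end{equation}
for some positive constants $m_0,\kappa_0,K$. Smoothness and boundedness are only qualitative assumptions. Put
\[
s_x=\max\Big\{1,\frac{2-\gamma}4\Big\},\qquad s_t=\max\Big\{1,\frac{4-\gamma}4\Big\},\qquad \tilde t=\min\{1,t\}.
\]

\begin{theorem}\label{thm:main}
Let $\gamma\in[-3,1]$ and let $F$ satisfy {\rm(H)}. There are $C,\kappa>0$, depending only on $\gamma,m_0,\kappa_0,K$, such that for all $t\in\,]0,T[$, $j\in\mathbb Z_+$ and $\alpha,\beta\in\mathbb Z_+^3$,
\begin{equation}\label{main}
\tilde t^{\frac32j+\frac32|\alpha|+\frac12|\beta|}\sup_x\norm{e^{\kappa|v|^2}\partial_t^j\partial_x^\alpha\partial_v^\beta F(t,x)}_{L^2_v}\leq C^{1+j+|\alpha|+|\beta|}\,(j!)^{s_t}\big((|\alpha|+|\beta|)!\big)^{s_x}.
\end{equation}
In particular $F$ is real analytic in $(t,x,v)$ if $\gamma\geq0$, and in $(x,v)$ if $\gamma\geq-2$.
\end{theorem}

\begin{corollary}\label{cor:weak}
{\rm(i)} Let $0<\gamma\leq1$. Let $F\geq0$ be a bounded weak solution on $[0,T]\times\R^6$ in the sense of \cite{Sn}, that is, $\partial_vF$ and $(\partial_t+v\cdot\partial_x)F$ are locally square integrable and $\int|v|^{\gamma+2}F\,dv$ is bounded. Suppose that for all $(t,x)$,
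\begin{equation}\label{hydro}
0<m_0\leq\int F\,dv\leq M_0,\qquad\int|v|^2F\,dv\leq E_0,\qquad\int F\log F\,dv\leq H_0.
\end{equation}
Then $F$ is real analytic on $]0,T[\times\R^6$. For each $t'>0$, the estimate \eqref{main} holds for $t\geq t'$ with $C,\kappa$ depending only on $t',\gamma,m_0,M_0,E_0,H_0$.

{\rm(ii)} Let $-3\leq\gamma<0$, $0\leq F_{\rm in}\not\equiv0$ and $e^{\rho|v|^2}F_{\rm in}\in H^4(\mathbb T^3\times\R^3)$ for some $\rho>0$. Then the local solution of \cite{HST} satisfies \eqref{main} for $t\geq t'>0$, with constants depending on $t'$ and on the solution. Vacuum regions are allowed in $F_{\rm in}$.
\end{corollary}

Near equilibrium we can keep the exact weight $\mu^{-1/2}$ and the size of the perturbation.

\begin{theorem}\label{thm:pert}
Let $0\leq\gamma\leq1$. There are $\eps_1,C>0$, depending only on $\gamma$, with the following property. Let $F=\mu+\sqrt\mu f\geq0$ be a solution on $]0,T[\times\mathbb T^3\times\R^3$, smooth and bounded as in {\rm(H)}, with $\norm{\sup_x|f(t)|}_{L^2_v}\leq\eps_1$ for all $t$. Then for all $t,j,\alpha,\beta$, with $N=j+|\alpha|+|\beta|$,
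\begin{equation}\label{pert}
\tilde t^{\frac{4+\gamma}{2+\gamma}j+\frac32|\alpha|+\frac12|\beta|}\norm{\partial_t^j\partial_x^\alpha\partial_v^\beta f(t)}_{L^2(\mathbb T^3\times\R^3)}\leq C^{N+1}N!\,\norm{f(t-\tilde t/4)}_{L^2(\mathbb T^3\times\R^3)}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:source}
Let $\norm f_{L^1_mL^2_v}$ be the sum of the $L^2_v$ norms of the Fourier coefficients of $f$ in $x$. It dominates $\norm{\sup_x|f|}_{L^2_v}$. The solutions of \cite{DLSS}, issued from $F_{\rm in}\geq0$ with $\norm{f_{\rm in}}_{L^1_mL^2_v}\leq\eps_0\ll1$, are nonnegative, satisfy $\sup_t\norm{f(t)}_{L^1_mL^2_v}\leq C\eps_0$, and are smooth and bounded at positive times \cite{CLX}. So Theorem \ref{thm:pert} contains the estimates of \cite[Theorem 1.1]{CLX}. It also removes the extra factor $\tilde t^{3/2}$ needed there for $\alpha=0$, as was expected in \cite[Remark 1.3]{CLX}. The powers $\frac32|\alpha|$ and $\frac12|\beta|$ are sharp; see Remark \ref{rem:rates}.
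\end{remark}

\begin{theorem}\label{thm:opt}
{\rm(i)} Let $-3\leq\gamma<0$. There is a solution satisfying {\rm(H)} on some $]0,T[$ with the following two properties. At no time $t$ does one have
\[
\forall\ n,\qquad\sup_x\norm{\partial_{x_1}^nF(t,x)}_{L^2_v}\leq B^{n+1}(n!)^s
\]
with $B<\infty$ and $s<(2-\gamma)/4$. On no open time interval does $\sup_{t,x}\norm{\partial_t^nF}_{L^2_v}$ obey such a bound with $s<(4-\gamma)/4$.

{\rm(ii)} Let $-2<\gamma\leq1$, $\gamma\neq0$, and $t_*>0$. There are spatially homogeneous solutions satisfying {\rm(H)} on $]0,t_*+1[$, with $\norm{f_{\rm in}}_{L^2_v}$ arbitrarily small, for which
\begin{equation}\label{ultra}
\forall\ \beta,\qquad\norm{\partial_v^\beta F(t_*)}_{L^2_v}\leq B^{|\beta|+1}(|\beta|!)^s
\end{equation}
fails for every $B<\infty$ and every $s<1$.
\end{theorem}

\begin{remark}
Thus $s_x$ is optimal in \eqref{main} for every $\gamma\neq0$, and $s_t$ is optimal whenever it exceeds $1$. In particular, with hard potentials the Landau equation does not share the ultra-analytic smoothing of the Kolmogorov operator. We do not know whether $s_x=1$ is optimal for $\gamma=0$; in view of \cite{MX1}, a counterexample would have to depend on $x$. Nor do we prove that \eqref{H} or \eqref{hydro} persists for all time when the data are large.
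\end{remark}

\noindent{\bf Notations.} We write $\cT=\partial_t+v\cdot\partial_x$ and $\vv=(1+|v|^2)^{1/2}$. The matrix
\[
\sigma(v)=\vv^\gamma\big(\vv^2\mathrm{Id}-v\otimes v\big),\qquad|\xi|_\sigma^2:=\sigma\xi\cdot\xi=\vv^\gamma\big(|\xi|^2+|v\wedge\xi|^2\big),
\]
has eigenvalue $\vv^\gamma$ on $\R v$ and $\vv^{\gamma+2}$ on $v^\perp$. Given a weight $\omega(v)\geq\vv^{1+\gamma/2}$, specified in each section, we put
\[
\cD u=\big(\sigma^{1/2}\partial_vu,\ \omega u\big).
\]
In Sections \ref{sec:smooth}--\ref{sec:finite} the positive constants $c,C$ depend only on $\gamma,m_0,\kappa_0,K$, unless otherwise stated.

\section{Analytic and Gevrey regularity of smooth solutions}\label{sec:smooth}

In this section we derive Theorem \ref{thm:main} from two propositions. Fix $t_1\in\,]0,T[$ and set
\[
\tau=\tilde t_1/4,\qquad\ell=\tau^{3/2},\qquad t_0=t_1-\tau,\qquad I=[t_0,t_1],\qquad D=\ell\partial_x.
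\]
Let $(e_0,y,w)\in\R\times\R^3\times\R^3$ with $|e_0|,|y|,|w|\leq1$. With $r=(t-t_0)/\tau$, define on $I$
\[
\theta(t)=\ell(3r^2-2r^3)e_0,\qquad X(t)=\ell(3r^2-2r^3)y+\ell(r^3-r^2)w,\qquad p=1+\lambda\theta'(t).
\]
For a smooth function $G$ and small real $\lambda$ we put
\[
G^\lambda(t,x,v)=p^{-3}G\Big(t+\lambda\theta,\ x+\lambda X,\ \frac{v+\lambda X'}p\Big),\qquad G_k=\frac1{k!}\partial_\lambda^kG^\lambda\big|_{\lambda=0}.
\]
The functions $\theta,\theta',X,X'$ vanish at $t_0$, and take the values $\ell e_0,\,0,\,\ell y,\,\tau^{1/2}w$ at $t_1$. Hence $G_0=G$ and, for $k\geq1$,
\begin{equation}\label{ends}
G_k|_{t=t_0}=0,\qquad G_k|_{t=t_1}=\frac1{k!}\big(\ell e_0\partial_t+\ell y\cdot\partial_x+\tau^{1/2}w\cdot\partial_v\big)^kG|_{t=t_1}.
\end{equation}

\begin{lemma}[Accelerated frames]\label{lem:frame}
Let $E^\lambda=\lambda X''-\lambda\theta''p^{-1}(v+\lambda X')$. Then
\[
\cT(G^\lambda)=p\,(\cT G)^\lambda+\partial_v\cdot(E^\lambda G^\lambda),\qquad Q(G,H)^\lambda=p^{-\gamma}Q(G^\lambda,H^\lambda).
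\]
Moreover $p^{1-\gamma}=\sum_{l\geq0}q_l(t)\lambda^l$ and $E^\lambda=\sum_{l\geq1}E_l(t,v)\lambda^l$, with $q_0=1$ and
\begin{equation}\label{El}
|q_l|\leq C2^l,\qquad|E_l|\leq C2^l\tau^{-1/2}\big(|y|+|w|+|e_0|\vv\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde v=(v+\lambda X')/p$. Differentiating the first two arguments of $G$ gives
\[
p^{-3}\big(p\,\partial_tG+(v+\lambda X')\cdot\partial_xG\big)=p\,(\cT G)^\lambda.
\]
Since $\partial_t\tilde v=E^\lambda/p$, the third argument contributes $E^\lambda\cdot\partial_v(G^\lambda)$. The prefactor contributes $-3p'p^{-1}G^\lambda=(\partial_v\cdot E^\lambda)G^\lambda$. This proves the first identity. The second follows from \eqref{colli}, because $\bar a[G^\lambda](v)=p^{\gamma+2}\bar a[G](\tilde v)$ and $\bar c[G^\lambda](v)=p^\gamma\bar c[G](\tilde v)$. Finally $|\theta'|\leq3/4$, $|X'|\leq C$, $|\theta''|\leq C\tau^{-1/2}|e_0|$ and $|X''|\leq C\tau^{-1/2}(|y|+|w|)$. So \eqref{El} is Cauchy's estimate on the circle $|\lambda|=1/2$.
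\end{proof}

We now define the norms. Let $\kappa_1\in\,]0,\kappa_0/6]$ be a small constant, fixed in Section \ref{sec:tri}, and take
\[
\omega^2=\vv^{\gamma+2}+\tau^{-1}\vv^2.
\]
For $\zeta=(\bar t,\bar x)\in I\times\R^3$ and $\kappa\in[2\kappa_1,3\kappa_1]$ set
\begin{equation}\label{window}
\phi_\zeta=\Big(1+\frac{|x-\bar x-(t-\bar t)v|^2}{\ell^2\vv^4}\Big)^{-1},\qquad W_{\kappa,\zeta}=\phi_\zeta\exp\Big(\big(\kappa-\kappa_1\tfrac{t-t_0}\tau\big)\vv^2\Big).
\end{equation}
The window $\phi_\zeta$ is constant along the free flow, and at time $\bar t$ it is centered at $\bar x$ for all velocities at once. Define
\begin{gather*}
\norm u_{\kappa,\zeta}^2=\ell^{-3}\sum_{|\alpha|\leq2}\norm{W_{\kappa,\zeta}D^\alpha u(t)}_{L^2(\R^6)}^2,\\
\norm u_{\cX_\kappa}^2=\sup_\zeta\Big(\sup_{t\in I}\norm u_{\kappa,\zeta}^2+\int_I\norm{\cD u}_{\kappa,\zeta}^2\,dt\Big),\qquad\norm J_{\cY_\kappa}^2=\sup_\zeta\int_I\norm{\sigma^{-1/2}J}_{\kappa,\zeta}^2\,dt.
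\end{gather*}
These norms increase with $\kappa$. Choosing $\zeta=(t,x)$ and using Sobolev's inequality on a cube of side $\ell$, we get
\begin{equation}\label{embed}
\sup_{t\in I,\,x}\norm{e^{\kappa_1|v|^2}u(t,x)}_{L^2_v}\leq C\norm u_{\cX_\kappa}.
\end{equation}

\begin{proposition}[Derivatives of finite order]\label{prop:finite}
For all $\alpha,\beta$ there is a function $g_{\alpha,\beta}(v)$ such that $|D^\alpha(\tau^{1/2}\partial_v)^\beta F|\leq g_{\alpha,\beta}$ on $I\times\R^6$ and
\[
\norm{e^{\frac34\kappa_0|v|^2}g_{\alpha,\beta}}_{L^2}+\tau^{3/4}\norm{e^{\frac34\kappa_0|v|^2}g_{\alpha,\beta}}_{L^\infty}\leq C_{\alpha,\beta},
\]
where $C_{\alpha,\beta}$ depends only on $\alpha,\beta,\gamma,m_0,\kappa_0,K$.
\end{proposition}

Since $\ell^{-3}\int\phi_\zeta^2\,dx\leq C\vv^6$, this implies
\begin{equation}\label{base}
\norm F_{\kappa,\zeta}^2+\tau\norm{\cD F}_{\kappa,\zeta}^2\leq C\quad\text{on }I,\qquad\text{and hence}\qquad\norm F_{\cX_\kappa}\leq C.
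\end{equation}
Call a smooth function on $I\times\R^6$ \emph{admissible} if each of its derivatives is $O(e^{-\frac23\kappa_0|v|^2})$, uniformly in $(t,x)$. We apply Proposition \ref{prop:finite} at all times $t_1$, and express time derivatives through the equation. This shows that every derivative of $F$, multiplied by any polynomial in $v$, is admissible on a neighborhood of $I$. In particular all the $F_k$ are admissible.

\begin{proposition}[Bilinear and linear estimates]\label{prop:lin}
The constant $\kappa_1$ can be chosen so that, for all $\kappa\in[2\kappa_1,3\kappa_1]$ and all admissible $G,H,u,J$, the following hold. First,
\begin{equation}\label{bil}
\norm{J(G,H)}_{\cY_\kappa}\leq C\norm G_{\cX_\kappa}\norm H_{\cX_\kappa}.
\end{equation}
Second, if $\cT u=Q(F,u)+Q(u,F)+\partial_v\cdot J$ on $I$ and $u|_{t=t_0}=0$, then
\begin{equation}\label{lin}
\norm u_{\cX_\kappa}\leq C\norm J_{\cY_\kappa}.
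\end{equation}
\end{proposition}

Proposition \ref{prop:lin} is proved in Section \ref{sec:tri} and Proposition \ref{prop:finite} in Section \ref{sec:finite}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case without derivatives is contained in \eqref{H}. Fix $N\geq1$ and restrict the direction to the symmetric convex set
\[
\mathcal U=\big\{(e_0,y,w):\ |e_0|\leq N^{1-s_t},\ \ |y|,|w|\leq N^{1-s_x}\big\}.
\]
By Lemma \ref{lem:frame}, $\cT F^\lambda=p^{1-\gamma}Q(F^\lambda,F^\lambda)+\partial_v\cdot(E^\lambda F^\lambda)$. Taking the coefficient of $\lambda^k$, $k\geq1$, gives
\begin{equation}\label{hier}
\cT F_k=Q(F,F_k)+Q(F_k,F)+\partial_v\cdot\bigg(\sum_{\substack{i+j+l=k\\ i,j<k}}q_lJ(F_i,F_j)+\sum_{l=1}^kE_lF_{k-l}\bigg).
\end{equation}
For $0\leq k\leq N$ put $\kappa^{(k)}=(3-k/N)\kappa_1$ and $A_k=\norm{F_k}_{\cX_{\kappa^{(k)}}}$.

We have $-1-\gamma/2\leq2(s_x-1)$, $-\gamma/2\leq2(s_t-1)$ and $\omega\geq\tau^{-1/2}\vv$. Therefore \eqref{El} gives
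\[
|\sigma^{-1/2}E_l|\leq\vv^{-\gamma/2}|E_l|\leq C2^l\omega\Big[\Big(\frac{\vv^2}N\Big)^{s_x-1}+\Big(\frac{\vv^2}N\Big)^{s_t-1}\Big]\leq C2^l\omega\,e^{\kappa_1\vv^2/N}.
\]
As $E_l$ does not depend on $x$, it follows that $\norm{E_lF_{k-l}}_{\cY_{\kappa^{(k)}}}\leq C2^lA_{k-l}$ for $l\geq1$. By \eqref{ends}, \eqref{base} and Proposition \ref{prop:lin}, there is $C_*\geq1$, independent of $N$, such that $A_0\leq C_*$ and
\[
A_k\leq C_*\bigg(\sum_{\substack{i+j+l=k\\ i,j<k}}2^lA_iA_j+\sum_{l=1}^k2^lA_{k-l}\bigg),\qquad1\leq k\leq N.
\]
For $0<\rho<1/2$ let $S_n=\sum_{k=1}^nA_k\rho^k$ and $S_0=0$. In the terms with $l=0$ we have $i,j\geq1$, so
\[
S_n\leq C_*S_{n-1}^2+\frac{2C_*\rho}{1-2\rho}\Big((A_0+S_{n-1})^2+A_0+S_{n-1}\Big).
\]
If $\rho$ is small in terms of $C_*$ alone, induction gives $S_n\leq1/(2C_*)$ for all $n\leq N$. Thus
\begin{equation}\label{AN}
A_N\leq\rho^{-N}.
\end{equation}
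By \eqref{ends} and \eqref{embed}, for every direction in $\mathcal U$,
\[
\sup_x\big\Vert e^{\kappa_1|v|^2}\big(\ell e_0\partial_t+\ell y\cdot\partial_x+\tau^{1/2}w\cdot\partial_v\big)^NF(t_1,x)\big\Vert_{L^2_v}\leq C^{N+1}N!.
\]
By the polarization formula, a symmetric $N$-linear map is bounded on $\mathcal U^N$ by $N^N/N!$ times its supremum on the diagonal. Hence, when $j+|\alpha|+|\beta|=N$,
\[
\ell^{j+|\alpha|}\tau^{|\beta|/2}\sup_x\norm{e^{\kappa_1|v|^2}\partial_t^j\partial_x^\alpha\partial_v^\beta F(t_1,x)}_{L^2_v}\leq C^{N+1}N^{s_tj+s_x(|\alpha|+|\beta|)}.
\]
Since $N^n\leq e^Nn!$ for all $n$, this is \eqref{main}. The assertions on analyticity follow by Sobolev's inequality in $v$.
\end{proof}

\section{Trilinear and coercivity estimates}\label{sec:tri}

\subsection{Analysis of the collision operator}

In this subsection all functions depend on $v$ only. We have $a(v-v_*)\xi\cdot\xi=|v-v_*|^\gamma|(v-v_*)\wedge\xi|^2$. Using Peetre's inequality when $|v-v_*|\geq1$, and $\vv\approx\vs$ otherwise, we get
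\begin{align}
0\leq a(v-v_*)&\leq C\vs^5\big(1+|v-v_*|^{-1}\big)\sigma(v),\label{ka}\\
|\sigma(v)^{-1/2}b(v-v_*)|&\leq C\vs^3\big(\vv^{1+\gamma/2}+\vv^{\gamma/2}|v-v_*|^{-2}\mathbf 1_{|v-v_*|\leq1}\big).\label{kb}
\end{align}
The next bounds are of a classical type; compare \cite{DV,CSS}.

\begin{lemma}\label{lem:coef}
Let $F\geq0$, $\int F\,dv\geq m_0$ and $\norm{e^{\kappa_0|v|^2}F}_{L^2}\leq K$. Then $c\sigma\leq\bar a[F]\leq C\sigma$ and
\begin{gather*}
|\bar b[F]|\leq C\big(\vv^{\gamma+1}+\norm F_{L^\infty}^{1/3}\big),\qquad0\leq\bar c[F]\leq C\big(\vv^\gamma+\norm F_{L^\infty}\big),\\
\bar b[F]\cdot v\leq-c\vv^{\gamma+2}+C\big(1+\norm{\vv F}_{L^\infty}\big).
\end{gather*}
\end{lemma}

\begin{proof}
The upper bound for $\bar a$ follows from \eqref{ka}. For the lower bound, choose $R$ such that the ball $B_R$ carries mass at least $m_0/2$, and let $|\xi|=1$. The set $\{v_*\in B_R:|(v-v_*)\wedge\xi|<\delta\}$ has volume at most $2\pi\delta^2R$. For small $\delta$ it therefore carries mass at most $m_0/4$. On the rest of $B_R$ we have $|v-v_*|\approx\vv$ and
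\[
|(v-v_*)\wedge\xi|\geq\max\{\delta,|v\wedge\xi|-R\}\geq c(1+|v\wedge\xi|).
\]
Thus $\bar a\geq c\sigma$.

For $\bar b$ and $\bar c$ we split the convolution at $|v-v_*|=1$. The inner part of $\bar b$ is at most $C(\rho\norm F_{L^\infty}+\rho^{-1/2}K)$ for every $\rho>0$, and we optimize in $\rho$. Finally,
\[
\bar b\cdot v\leq-\tr\bar a+2\int|v-v_*|^{\gamma+1}|v_*|F(v_*)\,dv_*\leq-c\vv^{\gamma+2}+C\vv^{\gamma+1}+C\norm{\vv F}_{L^\infty}.
\]
The middle term is absorbed by the first, up to a constant.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $W=e^\Phi$, with $\Phi$ locally Lipschitz and $|\partial_v\Phi|_\sigma\leq C\omega$. Then
\begin{gather}
\norm{W\sigma^{-1/2}J(G,H)}_{L^2_v}\leq C\norm{\vv^7G}_{L^2_v}\norm{W\cD H}_{L^2_v},\label{tri}\\
\Big|\int W^2u\,\partial_v\cdot J\,dv\Big|\leq C\norm{W\sigma^{-1/2}J}_{L^2_v}\norm{W\cD u}_{L^2_v}.\label{dual}
\end{gather}
The bound \eqref{tri} also holds for functions with values in a Hilbert space whose product satisfies $|gh|\leq C|g||h|$. Moreover, with $V=Wu$, we have $W|\cD u|\approx|\cD V|$ and
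\begin{equation}\label{id}
\int W^2u\,Q(G,u)\,dv=-\int\bar a[G]\partial_vV\cdot\partial_vV\,dv+\int\mathcal P[G]\,V^2dv,
\end{equation}
where $\mathcal P[G]=\bar a[G]\partial_v\Phi\cdot\partial_v\Phi+\bar b[G]\cdot\partial_v\Phi+\frac12\bar c[G]$.
\end{lemma}

\begin{proof}
By \eqref{ka}, $|\sigma^{-1/2}\bar a[G]\sigma^{-1/2}|\leq C\norm{\vv^7G}_{L^2}$. This handles the term $\bar a[G]\partial_vH$. By \eqref{kb},
\[
|\sigma^{-1/2}\bar b[G]|\leq C\omega\norm{\vv^7G}_{L^2}+C\vv^{\gamma/2}B,\qquad B=\big(|\cdot|^{-2}\mathbf 1_{|\cdot|\leq1}\big)*\big(\vv^3|G|\big).
\]
The last kernel lies in $L^{6/5}$, so $\norm B_{L^3}\leq C\norm{\vv^3G}_{L^2}$ by Young's inequality. By Sobolev's inequality,
\[
\norm{W\vv^{\gamma/2}|H|}_{L^6}\leq C\norm{\partial_v(W\vv^{\gamma/2}|H|)}_{L^2}\leq C\norm{W\cD H}_{L^2}.
\]
H\"older's inequality now gives \eqref{tri}. This argument uses only $|gh|\leq C|g||h|$, Minkowski's inequality and $|\partial_v|H||\leq|\partial_vH|$, so it covers the vector-valued case.

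The other assertions follow by integration by parts from the identities $W\partial_vu=\partial_vV-V\partial_v\Phi$, $\partial_v(W^2u)=W(\partial_vV+V\partial_v\Phi)$ and $\partial_v\cdot\bar b=-\bar c$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}

Write $W=W_{\kappa,\zeta}=e^\Phi$. Since $|t-\bar t|\leq\tau$, differentiating \eqref{window} gives $|\partial_v\log\phi_\zeta|\leq\tau^{-1/2}\vv^{-2}+4\vv^{-1}$. Hence
\begin{equation}\label{gradphi}
|\partial_v\log\phi_\zeta|_\sigma^2\leq C(\tau^{-1}+\vv^\gamma),\qquad|\partial_v\Phi|_\sigma\leq C\omega,\qquad\cT\Phi=-\kappa_1\tau^{-1}\vv^2.
\end{equation}

{\bf (i) The bilinear estimate.} Divide $\R^3_x$ into cubes $\cK$ of side $\ell$, with centers $x_\cK$, and put
\[
|g|_\cK^2=\ell^{-3}\sum_{|\alpha|\leq2}\norm{D^\alpha g}^2_{L^2(\cK)}.
\]
By scaling, $|gh|_\cK\leq C|g|_\cK|h|_\cK$ with an absolute constant. For $x\in\cK$ we have $W(t,x,v)\approx W(t,x_\cK,v)$. Taking the window centered at $(t,x_\cK)$ shows that
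\[
\norm{\vv^7|G(t)|_\cK}_{L^2_v}\leq C\sup_{\zeta'}\norm{G(t)}_{\kappa,\zeta'}.
\]
Apply \eqref{tri} to $H^2(\cK)$-valued functions with the weight $W(t,x_\cK,\cdot)$, square, and sum over $\cK$. For each $t\in I$ this gives
\begin{equation}\label{bilt}
\norm{\sigma^{-1/2}J(G,H)}_{\kappa,\zeta}\leq C\sup_{\zeta'}\norm G_{\kappa,\zeta'}\,\norm{\cD H}_{\kappa,\zeta}.
\end{equation}
Integration in time yields \eqref{bil}.

{\bf (ii) Coercivity.} Proposition \ref{prop:finite} gives $\norm{\vv F}_{L^\infty}\leq C\tau^{-3/4}$ on $I$. We have $\partial_v\Phi=2\kappa'v+\partial_v\log\phi_\zeta$ with $\kappa_1\leq\kappa'\leq3\kappa_1$, and $|v|_\sigma^2\leq\vv^{\gamma+2}$. So Lemma \ref{lem:coef} and \eqref{gradphi} imply
\[
\mathcal P[F]\leq(C\kappa_1^2-c\kappa_1)\vv^{\gamma+2}+C(\vv^\gamma+\tau^{-1}).
\]
We fix $\kappa_1\leq\kappa_0/6$ with $C\kappa_1\leq c/2$. Then, with new constants, $\mathcal P[F]+\cT\Phi\leq-c\omega^2+C\tau^{-1}$. Let $u$ be admissible and $\cT u=Q(F,u)+\partial_v\cdot J$. Multiply by $W^2u$ and use \eqref{id} and \eqref{dual}. With norms in $L^2_{x,v}$, we obtain
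\begin{equation}\label{energy}
\frac d{dt}\norm{Wu}^2+c\norm{W\cD u}^2\leq C\tau^{-1}\norm{Wu}^2+C\norm{W\sigma^{-1/2}J}^2.
\end{equation}

{\bf (iii) The linear estimate.} Let $u$ be as in \eqref{lin} and $|\alpha|\leq2$. Then $D^\alpha u$ satisfies \eqref{energy} with the flux
\[
\sum_{\alpha'<\alpha}\binom\alpha{\alpha'}J(D^{\alpha-\alpha'}F,D^{\alpha'}u)+D^\alpha J(u,F)+D^\alpha J.
\]
In the sum we use \eqref{tri} for each $x$, since $\norm{\vv^7D^{\alpha-\alpha'}F}_{L^2_v}\leq C$ by Proposition \ref{prop:finite}. For $J(u,F)$ we use \eqref{bilt} and \eqref{base}. Put $e_\alpha=\ell^{-3}\norm{WD^\alpha u}^2$ and $d_\alpha=\ell^{-3}\norm{W\cD D^\alpha u}^2$. We find
\[
e_\alpha'+c\,d_\alpha\leq C\sum_{\alpha'<\alpha}d_{\alpha'}+C\tau^{-1}\sup_{\zeta'}\norm u_{\kappa,\zeta'}^2+C\norm{\sigma^{-1/2}J}_{\kappa,\zeta}^2.
\]
Multiply by $\delta^{|\alpha|}$ and sum over $\alpha$. For a small constant $\delta$ the first term on the right is absorbed. Integrating from $t_0$,
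\[
\norm{u(t)}_{\kappa,\zeta}^2+\int_{t_0}^t\norm{\cD u}_{\kappa,\zeta}^2\,dt'\leq\frac C\tau\int_{t_0}^t\sup_{\zeta'}\norm u_{\kappa,\zeta'}^2\,dt'+C\norm J_{\cY_\kappa}^2.
\]
The supremum over $\zeta$ is finite because $u$ is admissible. Since $|I|=\tau$, Gronwall's inequality gives \eqref{lin}.\qed

\section{Estimates on derivatives of finite order}\label{sec:finite}

We prove Proposition \ref{prop:finite}, using only Lemma \ref{lem:coef} from the previous section. The argument follows \cite{CSS,HS,IS}, but we need the exact scaling in $\tau$. At this scale $\bar a[F]$ need not be regular in time, so we rely on a Schauder estimate which does not ask for that. Let $\cC_r=\,]-r^2,0]\times B_{r^3}\times B_r$ and $\Lambda^{-1}\leq A\leq\Lambda$. We use two known results.

\begin{enumerate}[({K}1)]
\item \cite{GIMV} Let $\cT u=\partial_v\cdot(A\partial_vu)+B\cdot\partial_vu+f$ weakly in $\cC_1$, with $A,B$ measurable and $|B|\leq\Lambda$. Then
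\[
\norm u_{C^\nu(\cC_{1/2})}\leq C\big(\norm u_{L^2(\cC_1)}+\norm f_{L^\infty(\cC_1)}\big),
\]
with $\nu>0$ and $C$ depending only on $\Lambda$. A nonnegative subsolution with $f=0$ satisfies $\sup_{\cC_{1/2}}u\leq C\norm u_{L^2(\cC_1)}$.

\item \cite[Theorem 1.1]{HW} Let $0<\nu<1$ and let $|\cdot|_\nu$ be the norm of $L^\infty_tC_x^{\nu/3}C_v^\nu$. Suppose that $u$ is smooth and $\cT u=A:\partial_v^2u+Bu+f$ in $\cC_1$, with $|A|_\nu+|B|_\nu\leq\Lambda$. Then the $C_x^{(2+\nu)/3}$ seminorm of $u$ and the $|\cdot|_\nu$ seminorm of $\partial_v^2u$ on $\cC_{1/2}$ are at most $C(\nu,\Lambda)\big(\norm u_{L^\infty(\cC_1)}+|f|_\nu\big)$.
\end{enumerate}

\subsection{Boundedness and H\"older continuity}

Let $g(t,v)=\sup_xF(t,x,v)$. Given a point $(\bar t,\bar x,\bar v)$, put $S=\sigma(\bar v)^{1/2}$, so that $|S|,|S^{-1}|\leq\vb^{3/2}$. For $0<\rho\leq1$ and $0<r\leq\rho\vb^{-2}$ we use the change of variables of \cite{CSS}:
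\begin{equation}\label{chart}
\tilde F(t',x',v')=F\big(\bar t+r^2t',\ \bar x+r^2t'\bar v+r^3Sx',\ \bar v+rSv'\big).
\end{equation}
On $\cC_1$ we have $|v-\bar v|\leq\rho$, so $\sigma(v)\approx\sigma(\bar v)$. Thus $A=S^{-1}\bar a[F]S^{-1}$ is uniformly elliptic by Lemma \ref{lem:coef}. In the new variables,
\[
\cT\tilde F=A:\partial_{v'}^2\tilde F+r^2\bar c\,\tilde F=\partial_{v'}\cdot(A\partial_{v'}\tilde F)-rS^{-1}\bar b\cdot\partial_{v'}\tilde F+r^2\bar c\,\tilde F.
\]
If $\rho^2\norm{F(t)}_{L^\infty}\leq1$ for $\bar t-\rho^2\leq t\leq\bar t$, then $|rS^{-1}\bar b|+r^2\bar c\leq C$ by Lemma \ref{lem:coef}. In that case (K1) applies to the subsolution $e^{-Ct'}\tilde F$ and gives
\begin{equation}\label{loc}
\sup_{\cC_{1/2}}\tilde F^2\leq\frac C{r^5\det S}\int_{\bar t-r^2}^{\bar t}\int_{|v-\bar v|\leq\rho}g^2\,dv\,dt.
\end{equation}
With $r=\rho\vb^{-2}$, this and \eqref{H} yield $F(\bar t,\bar x,\bar v)\leq C\rho^{-3/2}$.

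Now let $t_2=t_1-3\tau>0$ and
\[
M=\sup_{t_2\leq t\leq t_1}(t-t_2)^{3/4}\norm{F(t)}_{L^\infty},
\]
which is finite by (H). For $\bar t=t_2+h\leq t_1$ we have $\norm{F(t)}_{L^\infty}\leq2M/h$ on $[\bar t-h/2,\bar t]$. So we may take $\rho^2=h/(2+2M)$. We obtain $M\leq C(1+M)^{3/4}$, and therefore
\begin{equation}\label{Linf}
\norm{F(t)}_{L^\infty}\leq C\tau^{-3/4}\qquad\text{for }t_1-2\tau\leq t\leq t_1.
\end{equation}

For $n\geq1$ define
\[
g_n(v)=\vv^n\bigg(\tau^{-5/2}\int_{t_1-2\tau}^{t_1}\int_{|v_*-v|\leq n\sqrt\tau}g(t,v_*)^2\,dv_*\,dt\bigg)^{1/2}.
\]
By \eqref{H} and Fubini's theorem,
\begin{equation}\label{env}
\norm{e^{\frac34\kappa_0|v|^2}g_n}_{L^2}+\tau^{3/4}\norm{e^{\frac34\kappa_0|v|^2}g_n}_{L^\infty}\leq C_n.
\end{equation}
Also $g_n(v+\sqrt\tau w)\leq C_ng_{n+1}(v)$ for $|w|\leq1$. Put
\[
[u]_\nu(t,x,v)=\sup_{0<|y|+|w|\leq1}\frac{|u(t,x+\ell y,v+\sqrt\tau w)-u(t,x,v)|}{(|y|+|w|)^\nu}.
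\]
We write $u\in\cO$ if for each $\vartheta\in\,]1,2[$ there are $C,n$ such that $|u|\leq Cg_n(v)$ on $[t_1-\vartheta\tau,t_1]\times\R^6$. We write $u\in\cO^+$ if the same holds for $|u|+[u]_\nu$ with some $\nu>0$. Here $C,n,\nu$ may depend on $\vartheta$ and on the number of derivatives considered. They may not depend on $\tau$, nor on the parameter when $u$ is a family of functions. By \eqref{env}, it suffices to show that $D^\alpha(\sqrt\tau\partial_v)^\beta F\in\cO$ for all $\alpha,\beta$.

By \eqref{Linf} we may take $\rho=c\sqrt\tau$ and $r=\rho\vb^{-2}$ in \eqref{chart}, with $c$ depending on $\vartheta$. Then \eqref{loc} gives $F\in\cO$. The H\"older estimate in (K1), with $f=r^2\bar c\tilde F$, next gives $F\in\cO^+$. Indeed, undoing \eqref{chart} costs only powers of $\vb$. Increments too large for the cylinder are at least a negative power of $\vb$, and for them the bound on $F$ itself suffices.

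\subsection{Proof of Proposition \ref{prop:finite}: the bootstrap}

Let $\delta_yu=u(t,x+\ell y,v)-u(t,x,v)$ for $0<|y|\leq1$. We write $u\in\cG$ if
\[
u,\ \sqrt\tau\,\partial_vu,\ \tau\partial_v^2u\in\cO^+\qquad\text{and}\qquad|y|^{-2/3}\delta_yu\in\cO.
\]
Convolution commutes with translations. So if $u\in\cO^+$, then \eqref{env} gives
\begin{equation}\label{coefH}
|\bar a[u]|+[\bar a[u]]_\nu+\tau|\bar c[u]|+\tau[\bar c[u]]_\nu\leq C\vv^3.
\end{equation}
By the non-divergence form in \eqref{colli}, it follows that
\begin{equation}\label{prod}
u\in\cO^+,\ u'\in\cG\quad\Longrightarrow\quad\tau Q(u,u')\in\cO^+.
\end{equation}
Next, use \eqref{chart} with $r=c\sqrt\tau\vb^{-n}$ and $n$ large. By \eqref{coefH} with $u=F$, the norms $|A|_\nu$ and $|r^2\bar c|_\nu$ are bounded uniformly in the base point. So (K2) and interpolation give, for smooth $u$,
\begin{equation}\label{schauder}
u\in\cO,\ \ \tau\big(\cT u-Q(F,u)\big)\in\cO^+\quad\Longrightarrow\quad u\in\cG.
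\end{equation}
In particular $F\in\cG$.

{\bf (i) Spatial derivatives.} Suppose that $D^\alpha F\in\cG$ for all $|\alpha|\leq m$. An increment of size $d$ of $\delta_yD^\alpha F$ is bounded both by $C|y|^{2/3}g_n$ and by $Cd^\nu g_n$. Hence $|y|^{-1/2}\delta_yD^\alpha F\in\cO^+$ for $|\alpha|\leq m$.

Let $|\alpha|=m$ and $u=|y|^{-1/2}\delta_yD^\alpha F$. By the Leibniz rule, $\cT u-Q(F,u)$ is a linear combination of terms
\[
Q\big(|y|^{-1/2}\delta_yD^{\alpha'}F,\ D^{\alpha-\alpha'}F(t,x+\ell y,v)\big),\qquad\alpha'\leq\alpha,
\]
and
\[
Q\big(D^{\alpha'}F,\ |y|^{-1/2}\delta_yD^{\alpha-\alpha'}F\big),\qquad0\neq\alpha'\leq\alpha.
\]
In the second kind of term, the last argument is an average of translates of derivatives of order at most $m$, so it lies in $\cG$. By \eqref{prod} and \eqref{schauder} we get $u\in\cG$. In particular $|y|^{-7/6}\delta_y^2D^\alpha F\in\cO$.

We apply, for fixed $(t,v)$, the characterization of $C^{1,1/6}(\R^3)$ by second differences. It shows that $DD^\alpha F$ and $|y|^{-1/6}\delta_yDD^\alpha F$ belong to $\cO$. Thus $DD^\alpha F$ differs from a difference quotient of $D^\alpha F$ of step $h$ by at most $Ch^{1/6}g_n$. Its increments in $v$ of size $\sqrt\tau|w|$ are therefore at most $C(h^{-1}|w|^\nu+h^{1/6})g_n$. Taking $h=|w|^{\nu/2}$ shows that $DD^\alpha F\in\cO^+$.

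We may now differentiate the equation $m+1$ times in $x$. Then \eqref{prod} and \eqref{schauder} give $D^\alpha F\in\cG$ for $|\alpha|=m+1$. By induction this holds for all $\alpha$.

{\bf (ii) Velocity derivatives.} Let $F_{\alpha,\beta}=D^\alpha(\sqrt\tau\partial_v)^\beta F$. We prove $F_{\alpha,\beta}\in\cG$ by induction on $|\beta|$ and, for fixed $\beta$, on $|\alpha|$. If the claim holds for $|\beta|<m$, then $F_{\alpha,\beta}\in\cO^+$ for $|\beta|\leq m$. The function $\tau(\cT F_{\alpha,\beta}-Q(F,F_{\alpha,\beta}))$ is a linear combination of the terms $F_{\alpha+e_i,\beta-e_i}$, which come from the transport operator, and of
\[
\tau Q(F_{\alpha',\beta'},F_{\alpha-\alpha',\beta-\beta'}),\qquad(\alpha',\beta')\neq0.
\]
All these lie in $\cO^+$ by the induction hypothesis and \eqref{prod}. So \eqref{schauder} closes the induction.\qed

\section{Analytic regularization effect of weak solutions}

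\begin{proof}[Proof of Corollary \ref{cor:weak}]
(i) By \cite[Theorem 1.1 and Corollary 1.2]{Sn}, $F$ is smooth for $t>0$ and $F\leq K'e^{-\kappa'|v|^2}$ for $t\geq t'/2$. The constants $K',\kappa'>0$ depend only on $t'$, $\gamma$ and the constants in \eqref{hydro}. Thus (H) holds from the time $t'/2$ on, and Theorem \ref{thm:main} applies.

(ii) By \cite[Theorems 1.1, 1.3(ii) and 1.4]{HST}, the solution has a Gaussian upper bound, is smooth for $t>0$, and satisfies $F\geq\nu e^{-\rho'|v|^{2-\gamma}}$ for $t\geq t'/2$, with $\nu,\rho'>0$. The lower bound applies because a nonzero continuous periodic datum is well-distributed in the sense of \cite{HST}. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
For small $\eps_1$, (H) holds with $\kappa_0=1/4$ and absolute constants $m_0,K$. We keep the notation of Section \ref{sec:smooth}, except that now $\omega^2=\vv^{\gamma+2}+\tau^{-1}$ and
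\[
W=e^\Phi,\qquad\Phi=\tfrac18|v|^2+\big(\tfrac18+c_1(t-t_0)\big)\min\{|v|^2,n\}.
\]
Here $0<c_1\leq1/8$ is small and $n$ will tend to infinity. Norms are taken in $L^2(\mathbb T^3\times\R^3)$. They are finite for admissible functions, and no constant below depends on $n$.

We have $\Phi\leq|v|^2/3$ and $\partial_v\Phi=\vartheta v$ with $1/4\leq\vartheta\leq3/4$. Since $a(v)v=0$, we have $\bar b[\mu]=-\bar a[\mu]v$. Hence
\begin{equation}\label{Pmu}
\mathcal P[\mu]=(\vartheta^2-\vartheta)\,\bar a[\mu]v\cdot v+\tfrac12\bar c[\mu]\leq-c\vv^{\gamma+2}+C.
\end{equation}
Also $|\mathcal P[F]-\mathcal P[\mu]|+\cT\Phi\leq C(\eps_1+c_1)\vv^{\gamma+2}$, because $\gamma\geq0$. So \eqref{energy} holds when $\eps_1$ and $c_1$ are small. By \eqref{tri}, $\norm{W\sigma^{-1/2}J(u,\mu)}^2\leq C\tau^{-1}\norm{Wu}^2$. Gronwall's inequality then shows that admissible solutions of $\cT u=Q(F,u)+Q(u,\mu)+\partial_v\cdot J$ satisfy
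\begin{equation}\label{Z}
\norm u_{\mathcal Z}^2:=\sup_I\norm{Wu}^2+\int_I\norm{W\cD u}^2dt\leq C\norm{Wu(t_0)}^2+C\int_I\norm{W\sigma^{-1/2}J}^2dt.
\end{equation}

The function $h=F-\mu$ solves this equation with $J=0$, so $\norm h_{\mathcal Z}\leq C\norm{f(t_0)}$. By Lemma \ref{lem:frame}, for $k\geq1$ the coefficient $h_k$ solves it with $h_k(t_0)=0$ and
\[
J=\sum_{\substack{i+j+l=k\\ j<k}}q_l\big(J(F_i,h_j)+J(h_j,\mu_i)\big)+\sum_{l=1}^kE_lh_{k-l}.
\]
Take $|y|,|w|\leq1$ and $|e_0|\leq\tau^{(2-\gamma)/(4+2\gamma)}$. Young's inequality gives $\tau^{-1}e_0^2\vv^{2-\gamma}\leq\omega^2$, so $|\sigma^{-1/2}E_l|\leq C2^l\omega$. Since $s_x=s_t=1$, the bounds \eqref{AN} and \eqref{embed} give
\[
\sup_{t,x}\norm{\vv^7F_i}_{L^2_v}\leq C^{i+1}\qquad\text{for all }i.
\]
The function $\mu^\lambda$ does not depend on $x$ and is holomorphic for small complex $\lambda$. Cauchy's estimate gives $|\mu_i|+|\partial_v\mu_i|\leq C^{i+1}e^{-2|v|^2/5}$, and so $\int_I\norm{W\cD\mu_i}_{L^2_v}^2dt\leq C^{i+1}$.

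Now \eqref{tri} and \eqref{Z} imply $\norm{h_k}_{\mathcal Z}\leq\sum_{j<k}R^{k-j}\norm{h_j}_{\mathcal Z}$ for some constant $R$. Hence $\norm{h_k}_{\mathcal Z}\leq(2R)^k\norm h_{\mathcal Z}$. Let $n\to\infty$, use \eqref{ends} and polarize. We obtain
\[
\tau^{\frac{4+\gamma}{2+\gamma}j+\frac32|\alpha|+\frac12|\beta|}\norm{e^{(\frac14+c_1\tau)|v|^2}\partial_t^j\partial_x^\alpha\partial_v^\beta h(t_1)}\leq C^{N+1}N!\,\norm{f(t_0)}.
\]
Finally, Cauchy's estimate on polydiscs of radius $\sqrt\tau$ gives
\[
|\partial_v^\beta\mu^{-1/2}|\leq C\beta!\,\tau^{-|\beta|/2}e^{(\frac14+c_1\tau)|v|^2}.
\]
The Leibniz rule for $f=\mu^{-1/2}h$ now yields \eqref{pert}.
\end{proof}

\begin{remark}\label{rem:rates}
Take the solution of Remark \ref{rem:source} with $h|_{t=0}=\eps\cos(mx_1)\varphi(v)$, where $0\neq\varphi\in C_c^\infty$, $\eps$ is small and $m$ is a large integer. Put $\chi=\cos(m(x_1-tv_1))\varphi(v)$, so that $\cT\chi=0$. Moving the $v$-derivatives onto $\chi$ gives $|\frac d{dt}\iint h\chi|\leq C\eps(1+m^2t^2)$. At $t=cm^{-2/3}$ we therefore still have $\iint h\chi\geq c\eps$. Integrating by parts $k$ times in $x_1$ or in $v_1$, we find
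\[
\norm{\partial_{x_1}^kf(t)}_{L^2}\geq c_k\eps\,t^{-3k/2},\qquad\norm{f(t)}_{L^2_xH^k_v}\geq c_k\eps\,t^{-k/2}.
\]
\end{remark}

\section{Optimality of the Gevrey indices}

\subsection{Proof of Theorem \ref{thm:opt}(i): fronts at large velocities}

Let $\gamma<0$. Put $\eta(x_1)=e^{1/x_1}$ for $x_1<0$ and $\eta(x_1)=0$ otherwise, and take
\[
F_{\rm in}=e^{-10|v|^2}+\eta(x_1)e^{-|v|^2}.
\]
By \cite[Theorems 1.1 and 1.4]{HST} there is a solution $F\geq0$, smooth for $t>0$, such that $e^{\vv^2/4}F$ is continuous on $[0,T]$ with values in the uniformly local space $H^4_{\rm ul}\subset L^\infty$. After decreasing $T\leq1$, it satisfies (H). Moreover $0\leq\bar a[F]\leq C\sigma$ and $0\leq\bar c[F]\leq C$.

We call $U$ a supersolution if $\cT U\geq Q(F,U)$. The function $e^{Ct}(1+|x|^2+|v|^2)$ is a strict supersolution and $F$ is bounded. By the maximum principle, $F$ therefore lies below every positive supersolution which dominates $F_{\rm in}$. Let $R$ be large, and put
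\[
d=R^{1+\gamma/2}=o(R),\qquad\varphi_R(t,\xi)=\text{the mean of }F(t,\xi e_1,v)\text{ over }|v-Re_1|\leq d/4.
\]

{\bf (i) Upper bound ahead of the front.} Since $\vv^{\gamma+2}=o(\vv^2)$, the function $U_0=\exp(10+Ct-(10-t)\vv^2)$ is a supersolution for large $C$. Choose a smooth radial function $V\geq|v|$, constant for $|v|\leq R/4$ and equal to $|v|$ for $|v|\geq R/2$, with $|\partial_vV|+\vv|\partial_v^2V|\leq C$. Let $k=R^2/d$ and
\[
U_1=\exp\big(-k(x_1-tV(v))+t\vv^2+C_1R^2t\big).
\]
Then $\cT U_1\geq(\vv^2+C_1R^2)U_1$. The gradient of the exponent in $v$ is parallel to $v$, and $k^2R^\gamma=R^2$. Hence
\[
\frac{Q(F,U_1)}{U_1}\leq C\big(k^2\vv^\gamma+k\vv^{\gamma+1}\big)\mathbf 1_{|v|\geq R/4}+C\vv^{\gamma+2}+C\leq CR^2+\vv^2.
\]
So $U_1$ is a supersolution for large $C_1$. At $t=0$ we have $U_0+U_1\geq F_{\rm in}$. Thus $F\leq U_0+U_1$, and there is $L$, independent of $R$, such that
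\begin{equation}\label{ahead}
\varphi_R(t,\xi)\leq Ce^{-8R^2}\qquad\text{for }\xi\geq tR+Ld.
\end{equation}

{\bf (ii) Lower bound behind the front.} Let
\[
q=d^{-2}\big(|v-Re_1|^2+|x-tv+3de_1|^2\big).
\]
Then $\cT q=0$. On $\{q\leq1\}$ we have $\bar a[F]:\partial_v^2q\leq CR^{\gamma+2}d^{-2}=:C_2$, a constant independent of $R$. On $\{q\leq1,\ t=0\}$ we have $x_1\leq-2d\leq-2R^{-1/2}$, so $F_{\rm in}\geq e^{-5R^2}$. Since $\cT F\geq\bar a[F]:\partial_v^2F$, the maximum principle in $\{q\leq1\}$ gives $F\geq e^{-5R^2}(1-q-C_2t)$. We decrease $T$ so that $C_2T\leq3/8$. Then
\begin{equation}\label{behind}
\varphi_R(t,tR-3d)\geq\tfrac12e^{-5R^2}.
\end{equation}

{\bf (iii) Conclusion.} A polynomial of degree less than $n$ which is bounded by $1$ on $[-h,0]$ is bounded by $6^n$ at $h$, by Chebyshev's inequality. Applying this to a Taylor polynomial, we get for every smooth $\varphi$
\begin{equation}\label{cheb}
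|\varphi(h)|\leq6^n\Big(\sup_{[-h,0]}|\varphi|+\frac{2h^n}{n!}\sup_{[-h,h]}|\varphi^{(n)}|\Big).
\end{equation}
Suppose that one of the two Gevrey bounds in Theorem \ref{thm:opt}(i) holds. The corresponding $n$-th derivative of $\varphi_R$ is then at most $Cd^{-3/2}B^{n+1}(n!)^s$. We use \eqref{cheb} with $n=\lceil R^2\rceil$, placing its endpoint $h$ at the point in \eqref{behind}. In the variable $-\xi$ we take $h=(L+3)d$, and in the variable $t$ we take $h=(L+3)d/R\to0$. In both cases \eqref{ahead} holds on the interval corresponding to $[-h,0]$, so
\[
\tfrac12e^{-5R^2}\leq C6^n\big(e^{-8R^2}+d^{-3/2}(Ch\,n^{s-1})^n\big).
\]
The quantity $h\,n^{s-1}$ is of order $R^{2(s-(2-\gamma)/4)}$ in the first case and $R^{2(s-(4-\gamma)/4)}$ in the second. It tends to $0$ as $R\to\infty$. Since $6<e^2$, this is a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:opt}(ii): complex zeros of the diffusion coefficient}

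Let $-2<\gamma\leq1$, $\gamma\neq0$ and $\omega=\vv^{1+\gamma/2}$. Let $\cH$ and $\cV$ be the spaces of radial functions of $v$ with norms $\norm{\mu^{-1/2}h}_{L^2}$ and $\norm{\mu^{-1/2}\cD h}_{L^2}$. The embedding $\cV\subset\cH$ is compact because $\gamma>-2$. The linearized operator $\mathcal Lh=-Q(\mu,h)-Q(h,\mu)$ is symmetric in $\cH$; see \cite{Guo}. Lemma \ref{lem:tri} and \eqref{Pmu}, with $\vartheta=1/2$, give
\begin{equation}\label{forms}
|(Q(g,h),u)_\cH|\leq C\norm g_\cH\norm h_\cV\norm u_\cV,\qquad(\mathcal Lh,h)_\cH+C_0\norm h_\cH^2\approx\norm h_\cV^2.
\end{equation}
So $\cH$ has an orthonormal basis of real eigenfunctions $\psi_n$, with eigenvalues $\lambda_n\to+\infty$. We first show that they cannot all be entire.

Put $z=|v|^2/2$ and $P=\bar a[\mu]v\cdot v$. We have
\[
\bar a[\mu]v=-\bar b[\mu]=\tfrac2{\gamma+2}\partial_v\big(|\cdot|^{\gamma+2}*\mu\big).
\]
Also $|\cdot|^q*\mu$ is a positive multiple of Kummer's function ${}_1F_1(-\frac q2;\frac32;-z)$. It follows that
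\[
P(z)=c\,z\;{}_1F_1\big(-\tfrac\gamma2;\tfrac52;-z\big).
\]
For $h=\mu\,u(z)$ we compute
\begin{equation}\label{ode}
\mu^{-1}Q(\mu,h)=\mu^{-1}\partial_v\cdot(\mu\,\bar a[\mu]\partial_vu)=(Pu')'+\Big(\frac1{2z}-1\Big)Pu'.
\end{equation}

\begin{lemma}\label{lem:path}
There are $\delta\in\,]0,\pi/8[$ and a segment $z(\xi)=z_0+\xi e^{-i\delta}$, $0\leq\xi\leq\xi_*$, contained in $\{z\neq0:0\leq\arg z\leq2\pi/3\}$ and ending at a point $z_*>0$, with the following property. The function $\mathsf p(\xi)=e^{i\delta}P(z(\xi))$ vanishes exactly at $\xi=0$, and $|\mathsf p|\leq C\im\mathsf p$.
\end{lemma}

\begin{proof}
By Kummer's transformation and \cite[13.7.2]{DLMF}, for large $z$ with $-\pi/4\leq\arg z\leq3\pi/4$,
\[
P(z)=Az^{1+\gamma/2}G(z),\qquad G(z)=1+O(z^{-1})-A'z^{-\gamma-5/2}e^{-z}\big(1+O(z^{-1})\big).
\]
Here $A>0$, and $A'\neq0$ because $1/\Gamma(-\gamma/2)\neq0$. The equation $A'z^{-\gamma-5/2}e^{-z}=1$ has solutions $2\pi im+O(\log m)$ for all large integers $m$. By Hurwitz's theorem, $G$ has zeros $z_m$ near them, and $G(z_m+w)\to1-e^{-w}$ locally uniformly.

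Fix $\delta$ and follow the ray $w=\xi e^{-i\delta}$ from $z_m$ until it meets the real axis. On this segment $|z|\approx m$, so $|G(z_m+w)-1|\leq Ce^{-\xi\cos\delta}+O(1/m)$. The two facts together show that $G(z_m+w)/(1-e^{-w})\to1$ uniformly on the segment. Hence $\mathsf p(\xi)\neq0$ for $\xi>0$, and
\[
\arg\mathsf p(\xi)=\big(1+\tfrac\gamma2\big)\arg z(\xi)+\arg g(\xi)+o(1),\qquad g(\xi)=\int_0^\xi\exp(-\rho e^{-i\delta})\,d\rho.
\]
We have $g(\xi)=1-e^{-\xi}+O(\delta\min\{1,\xi\})$. So we can choose $\delta$ with $|\arg g|\leq(2+\gamma)\pi/16$. Since $g(+\infty)=e^{i\delta}$, we also have $\arg g\geq\delta/2$ for $\xi$ beyond some $\xi_1$. For $\xi\leq\xi_1$ we have $\arg z=\pi/2+o(1)$, and everywhere $0\leq\arg z\leq\pi/2+o(1)$. Thus for large $m$ the argument of $\mathsf p$ stays in a compact subset of $]0,\pi[$.
\end{proof}

\begin{lemma}\label{lem:eig}
At least one eigenfunction $\psi_n$ does not extend to an entire function.
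\end{lemma}

\begin{proof}
Let $h=\mu\,u(z)$ be a real entire eigenfunction with eigenvalue $\lambda$, and let $H(r)$ be its even radial profile. Put
\[
U(\xi)=u(z(\xi)),\qquad r_*=\sqrt{2z_*},\qquad\mathsf m(h)=\int_0^\infty\langle r\rangle^{11}r|H(r)|\,dr.
\]

{\bf (i) The nonlocal term.} We have
\[
\mathcal N:=\mu^{-1}Q(h,\mu)=\bar a[h]v\cdot v-\tr\bar a[h]+\bar c[h].
\]
Moreover $a(v-v_*)v\cdot v=|v-v_*|^\gamma|v\wedge v_*|^2$, and $|v\wedge v_*|^2$ is a quadratic polynomial in $|v|^2$, $|v_*|^2$ and $|v-v_*|^2$. So $\mathcal N$ is a linear combination of the functions $|v|^{2i}\,|\cdot|^q*(|v|^{2j}h)$ with $i,j\leq2$ and $q\in\{\gamma,\gamma+2,\gamma+4\}$. In polar coordinates,
\[
(|\cdot|^q*h)(r)=-\frac{2\pi}{(q+2)r}\bigg(\int_r^\infty(\rho-r)^{q+2}\rho H(\rho)\,d\rho+\int_{-\infty}^r(r-\rho)^{q+2}\rho H(\rho)\,d\rho\bigg).
\]
Both integrals extend to entire functions of $r$. To see this, cut them at a distant real point and integrate from $r$ to that point along a segment.

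Let $r$ lie on the arc $\sqrt{2z(\xi)}$. Along this arc the real part increases and the imaginary part decreases. By Cauchy's theorem we may take both contours along the arc between $r$ and $r_*$, and along the real axis otherwise, with principal branches. Since $0<q+2\leq7$, we conclude that on the segment of Lemma \ref{lem:path},
\[
|\mathcal N|\leq C\big(\norm U_{L^2}+\mathsf m(h)\big).
\]

{\bf (ii) An energy estimate on the segment.} By \eqref{ode} and analytic continuation,
\[
(\mathsf pU')'+e^{-i\delta}\Big(\frac1{2z}-1\Big)\mathsf pU'+\lambda e^{-i\delta}U=-e^{-i\delta}\mathcal N.
\]
Multiply by $\overline U$, integrate over $[0,\xi_*]$ and take imaginary parts. The boundary term at $0$ vanishes because $\mathsf p(0)=0$. The one at $\xi_*$ equals $Pu'u(z_*)$, which is real. Therefore
\[
\int\im\mathsf p\,|U'|^2d\xi+\lambda\sin\delta\,\norm U_{L^2}^2\leq C\int|\mathsf p||U'||U|\,d\xi+C\norm U_{L^2}^2+C\mathsf m(h)\norm U_{L^2}.
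\]
For large $\lambda$, Lemma \ref{lem:path} then gives $\int|\mathsf p||U'|^2d\xi+\lambda\norm U_{L^2}^2\leq C\mathsf m(h)^2/\lambda$. As $\mathsf p$ does not vanish near $\xi_*$, we obtain
\begin{equation}\label{small}
|H(r_*)|^2\leq C\,\mathsf m(h)^2/\lambda.
\end{equation}

{\bf (iii) Summation.} A radial function satisfies $r|\varphi(r)|\leq C\norm\varphi_{H^1(\R^3)}$. Hence $r|\mu^{-1/2}h|(r)\leq C\langle r\rangle\norm h_\cV$ for every $h\in\cV$. Bessel's inequality for the second form in \eqref{forms} gives
\[
\sum_n\frac{r^2\mu(r)^{-1}\psi_n(r)^2}{\lambda_n+C_0}\leq C\langle r\rangle^2.
\]
By the Cauchy--Schwarz inequality, $\mathsf m(\psi_n)^2\leq C\int_0^\infty e^{-r^2/4}r^2\mu^{-1}\psi_n^2\,dr$. Hence $\sum_n\mathsf m(\psi_n)^2/(\lambda_n+C_0)<\infty$.

If all the $\psi_n$ were entire, \eqref{small} would give $\sum_n\psi_n(r_*)^2<\infty$. The eigenfunction expansion of any $h\in\cV$ converges in $\cV$, and hence at $r_*$. We would get $|h(r_*)|\leq C\norm h_\cH$ for all $h\in\cV$. This is false for functions concentrated near the sphere $|v|=r_*$.
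\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:opt}(ii)]
Let $\psi$ be a real eigenfunction which is not entire, with eigenvalue $\lambda$. Test its equation against $e^{2\Phi}\psi$, where $\Phi=\frac14|v|^2+\frac3{20}\min\{|v|^2,n\}$. The bound \eqref{Pmu} holds, now with $\vartheta\in\{\frac12,\frac45\}$. Since $\vv^{\gamma+2}\to\infty$, Lemma \ref{lem:tri} bounds $\norm{\cD(e^\Phi\psi)}_{L^2}$ uniformly in $n$. Thus $e^{3|v|^2/8}\psi\in H^1\subset L^4$, which implies $\psi^2/\mu\in\cH$. Consider the data
\[
F_{\rm in}^\eps=\mu\Big(1+\frac{\eps\psi}{2\mu}\Big)^2=\mu+\eps\psi+\frac{\eps^2\psi^2}{4\mu}.
\]

By \eqref{forms}, the Picard iteration for $\partial_th+\mathcal Lh=Q(h,h)$, $h(0)=F^\eps_{\rm in}-\mu$, converges in $C([0,t_*+1];\cH)\cap L^2(0,t_*+1;\cV)$, uniformly for complex $|\eps|<\eps_2$ with $\eps_2$ small. The limit $h^\eps$ is bounded and holomorphic in $\eps$, and
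\[
\partial_\eps h^\eps(t_*)|_{\eps=0}=e^{-\lambda t_*}\psi.
\]
For real $\eps$, the function $F^\eps=\mu+h^\eps$ solves \eqref{Landau}. It is nonnegative: by \eqref{forms}, \eqref{Pmu} and the smallness of $h^\eps$, its negative part $F^-$ satisfies $\frac d{dt}\norm{F^-}_\cH^2\leq C\norm{F^-}_\cH^2$, and $F^-$ vanishes initially. It is smooth and bounded at positive times by standard parabolic regularity, since $\bar a[F^\eps]\approx\sigma$ and $|\bar b[F^\eps]|\leq C\vv^{\gamma+1}$. So it satisfies (H).

Suppose that for every $\eps$ in some interval $]0,\eps_3[$, with $\eps_3\leq\eps_2/4$, the function $F^\eps$ satisfies \eqref{ultra} for some $B$ and some $s<1$. For fixed $B$ and $s$, the set of such $\eps$ is closed in this interval. By Baire's theorem, \eqref{ultra} holds with fixed $B$ and $s\in[\frac12,1[$ on a nontrivial compact interval $\mathcal E$. Let $\Pi_k$ be the projection of $L^2(\R^3)$ on frequencies of modulus at least $k$. Then
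\[
\norm{\Pi_kh^\eps(t_*)}_{L^2}\leq Ce^{-ck^{1/s}}\qquad\text{for }\eps\in\mathcal E.
\]
The left-hand side is bounded on the disc $|\eps|<\eps_2$, and its logarithm is subharmonic. The two-constants theorem in the disc slit along $\mathcal E$ gives the same bound, with a smaller $c$, on the circle $|\eps|=\eps_2/2$. Cauchy's formula then yields $\norm{\Pi_k\psi}_{L^2}\leq Ce^{-ck^{1/s}}$. Since $1/s>1$, the function $\psi$ is entire, a contradiction.

Hence there are arbitrarily small $\eps>0$ for which \eqref{ultra} fails for all $B$ and all $s<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990) 91--107.

\bibitem{BG} M. S. Baouendi, C. Goulaouic, Nonanalytic-hypoellipticity for some degenerate elliptic operators, Bull. Amer. Math. Soc. 78 (1972) 483--486.

\bibitem{CSS} S. Cameron, L. Silvestre, S. Snelson, Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials, Ann. Inst. H. Poincar\'e C 35 (2018) 625--642.

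\bibitem{CLX} H. Cao, W.-X. Li, C.-J. Xu, Analytic smoothing effect of the spatially inhomogeneous Landau equations for hard potentials, J. Math. Pures Appl. 176 (2023); arXiv:2205.02992.

\bibitem{CXX} X.-D. Cao, C.-J. Xu, Y. Xu, The Gevrey Gelfand--Shilov regularizing effect of the Landau equation with soft potential, arXiv:2504.11700.

\bibitem{ChLX} H. Chen, W.-X. Li, C.-J. Xu, Analytic smoothness effect of solutions for spatially homogeneous Landau equation, J. Differential Equations 248 (2010) 77--94.

\bibitem{JLX} J.-L. Chen, W.-X. Li, C.-J. Xu, Sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials, arXiv:2305.02861.

\bibitem{DV} L. Desvillettes, C. Villani, On the spatially homogeneous Landau equation for hard potentials. I, Comm. Partial Differential Equations 25 (2000) 179--259.

\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto, R. M. Strain, Global mild solutions of the Landau and non-cutoff Boltzmann equations, Comm. Pure Appl. Math. 74 (2021) 932--1020.

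\bibitem{FH} N. Fournier, D. Heydecker, Stability, well-posedness and regularity of the homogeneous Landau equation for hard potentials, arXiv:2009.12940.

\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, A. Vasseur, Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019) 253--295.

\bibitem{Guo} Y. Guo, The Landau equation in a periodic box, Comm. Math. Phys. 231 (2002) 391--434.

\bibitem{HJL} L.-B. He, J. Ji, W.-X. Li, On the Boltzmann equation with soft potentials: existence, uniqueness and smoothing effect of mild solutions, arXiv:2410.13205.

\bibitem{HS} C. Henderson, S. Snelson, $C^\infty$ smoothing for weak solutions of the inhomogeneous Landau equation, Arch. Ration. Mech. Anal. 236 (2020) 113--143.

\bibitem{HST} C. Henderson, S. Snelson, A. Tarfulea, Local existence, lower mass bounds, and a new continuation criterion for the Landau equation, J. Differential Equations 266 (2019) 1536--1577; arXiv:1712.07111.

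\bibitem{HW} C. Henderson, W. Wang, Kinetic Schauder estimates with time-irregular coefficients and uniqueness for the Landau equation, Discrete Contin. Dyn. Syst. 44 (2024); arXiv:2205.12930.

\bibitem{IS} C. Imbert, L. Silvestre, Global regularity estimates for the Boltzmann equation without cut-off, J. Amer. Math. Soc. 35 (2022) 625--703.

\bibitem{LLW} W.-X. Li, L. Liu, H. Wang, On the radius of analyticity and Gevrey regularity for the Boltzmann equation, arXiv:2601.13560.

\bibitem{Ma} K. Masuda, On the regularity of solutions of the nonstationary Navier--Stokes equations, in: Lecture Notes in Math. 771, Springer, 1980, 360--370.

\bibitem{MX1} Y. Morimoto, C.-J. Xu, Ultra-analytic effect of Cauchy problem for a class of kinetic equations, J. Differential Equations 247 (2009) 596--617.

\bibitem{MX2} Y. Morimoto, C.-J. Xu, Analytic smoothing effect for the nonlinear Landau equation of Maxwellian molecules, Kinet. Relat. Models 13 (2020) 951--978.

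\bibitem{DLMF} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{Sn} S. Snelson, Gaussian bounds for the inhomogeneous Landau equation with hard potentials, SIAM J. Math. Anal. 52 (2020) 2081--2097; arXiv:1805.10264.

\bibitem{XX1} C.-J. Xu, Y. Xu, Analytic smoothing effect of the time variable for the spatially homogeneous Landau equation, arXiv:2206.02441.

\bibitem{XX2} C.-J. Xu, Y. Xu, The analytic Gelfand--Shilov smoothing effect of the Landau equation with hard potential, arXiv:2311.01855.

\end{thebibliography}

\end{document}
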